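\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Power saving bounds for perfect powers in products of denominators of points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the $s$-tuples of rational points, taken from arithmetic progressions of length $N$ on elliptic curves, for which the product of the denominators is an $\ell$th power. We obtain the bound $O(N^{s-2/7})$, which settles Bhakta's question of whether a power saving is possible. It follows from a general theorem on ramified covers of an elliptic curve: only $O(N^{5/7})$ points of such a progression lift to the cover over any one number field of bounded degree, uniformly in the field. The reason is that the lifts of nearby points give almost orthogonal vectors in the Jacobian. For the first $N$ terms of a single elliptic divisibility sequence we prove the bound $O(N^{s/2+\varepsilon})$, in which the exponent $s/2$ is best possible when $s$ is even.
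\end{abstract}

\section{Introduction}

A rational point $R\neq O$ on an elliptic curve with an integral Weierstrass equation has $x(R)=a/d(R)^2$ in lowest terms, and the positive integer $d(R)$ is called its denominator. This paper is concerned with the equation
\begin{equation}\label{main}
d(R_1)^{e_1}d(R_2)^{e_2}\cdots d(R_s)^{e_s}=z^\ell ,\qquad z\in\Z,\quad 1\le e_i\le \ell-1,
\end{equation}
where the prime $\ell$ and the integer $s\ge2$ are fixed, and $R_i\neq O$ is a rational point on an elliptic curve $E_i/\Q$. The curves need not be distinct. For instance, the multiples of $P=(0,0)$ on $y^2+y=x^3-x$ have the denominators
\begin{equation}\label{ex}
1,1,1,1,2,1,3,5,7,4,23,29,59,129,314,65,\ldots,
\end{equation}
so $d(5P)\,d(10P)=2^3$ is a solution with $s=2$ and $\ell=3$. Solutions are expected to be rare. To measure this, take points $P_i,Q_i\in E_i(\Q)$, with each $P_i$ of infinite order. For integers $M$ and $N\geq 1$, let $\cN(M,N)$ be the number of integer vectors $(n_1,\ldots,n_s)\in(M,M+N]^s$ such that the points
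\[
R_i=Q_i+n_iP_i
\]
satisfy (\ref{main}) for some choice of the exponents $e_i$.

The case of a single factor was treated by Everest, Reynolds and Stevens \cite{ers}. They deduced from Faltings' theorem \cite{faltings} that, for fixed $\ell$, only finitely many points of $E(\Q)$ have an $\ell$th power as denominator; for varying $\ell$ see \cite{ns}. Sequences $d(nP)$ such as (\ref{ex}) are known as elliptic divisibility sequences. Products of their terms were studied by Hajdu, Laishram and Szikszai \cite{hls}, for indices in arithmetic progression, and more recently by Kym \cite{kym}. These arguments rest on divisibility properties that are lost when the points are shifted or lie on different curves. The general counting problem was taken up by Bhakta, who gives the following bounds \cite[Theorems 1.1 and 1.2]{bhakta}.

\begin{theorem}[Bhakta]\label{old}
Uniformly for $M\ge0$,
\[
\cN(M,N)\ll N^s(\log N)^{-\lceil s/2\rceil/3}.
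\]
If every $Q_i$ equals $O$, then $\cN(M,N)\ll N^s(\log\log N/\log N)^s$, and
\[
\cN(0,N)\le N^s\exp\Big(-\big(\tfrac1{\sqrt2}\lceil s/2\rceil+o(1)\big)\sqrt{\log N\log\log N}\Big).
\]
\end{theorem}

\begin{rems}
Directly after these statements, Bhakta asks whether a power of $N$ can be saved. He obtains such a saving when the indices have a bounded number of prime factors, and outlines approaches to the general case that depend on variants of the $abc$ conjecture. He also saves a power of $\log H$ when the $R_i$ run over all points of canonical height at most $H$. Finally, he treats products of $x$-coordinates, where for $\ell=2$ he assumes that each $P_i$ has a multiple with $x=0$, and he asks whether this assumption can be removed.
\end{rems}

The difficulty is one of uniformity. If all but one of the points in (\ref{main}) are fixed, then the last one lifts to a fixed curve of genus at least two, but over a number field that depends on the other points. The general bounds for the number of points on such a curve \cite{remond,dgh} are exponential in the rank of its Jacobian over that field, and this leads to logarithmic savings. We show that for the points that arise here the dependence on the rank is polynomial. The main tool is Mumford's formula for the height pairing \cite{mumford}. We then bound the rank in terms of the smallest gap between two solutions. The strategy of playing small gaps against ranks of Jacobians is due to Bombieri, Granville and Pintz \cite{bgp}, who used it for squares in arithmetic progressions.

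All of the main results are stated and proved in Section 2. Theorem \ref{cover} is the uniform bound for an arbitrary ramified cover of an elliptic curve. Theorem \ref{products} gives $\cN(M,N)\ll N^{s-2/7}$ and a power saving for points of bounded height, and Corollary \ref{xcoord} answers the question about $x$-coordinates. Theorem \ref{single} gives the exponent $s/2$ for a single elliptic divisibility sequence. In Section 3 we apply the general bound to Somos 4 and Somos 5 sequences.

\section{General bound for points lifting to a cover}

Let $E$ be an elliptic curve over a number field $k$, and let
\[
\pi:C\longrightarrow E
\]
be a \emph{ramified cover} of degree $m$. By this we mean a finite $k$-morphism from a smooth, projective, geometrically connected curve, with at least one branch point. By the Hurwitz formula, $C$ has genus $g\ge2$. We denote its Jacobian by $J$. All number fields are taken inside a fixed algebraic closure $\bar k$.

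Write $\hat h$ for the absolute canonical height on $E$ attached to the divisor $(O)$, and put $\|Q\|=\hat h(Q)^{1/2}$. Diameters of subsets of $E(k)$ refer to this seminorm. On $J(\bar k)$ we use the N\'eron--Tate pairing $\langle\ ,\ \rangle$ of the principal polarization, and write $|a|^2=\langle a,a\rangle$. We also fix a subgroup $\Gamma\subset E(k)$ of rank $r\ge1$. Implied constants may depend on $k$, $\pi$ and $\Gamma$, but never on the points or on the variable number fields that occur.

For $\xi\in C(\bar k)$, define the divisor class
\begin{equation}\label{adef}
a(\xi)=\big[\,m(\xi)-\pi^*(\pi(\xi))\,\big]\in J\big(k(\xi)\big).
\end{equation}
The next result shows that $a(\xi)$ and $a(\xi')$ are almost orthogonal when $\pi(\xi)$ and $\pi(\xi')$ are distinct, but much closer to each other than to the origin.

\begin{prop}\label{orth}
There is a constant $c\ge1$, depending only on $\pi$, with the following property. If $\xi,\xi'\in C(\bar k)$ have distinct images $Q=\pi(\xi)$ and $Q'=\pi(\xi')$, then
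\begin{equation}\label{two}
\|Q\|^2\le c\,\big(|a(\xi)|^2+1\big),\qquad
\big|\langle a(\xi),a(\xi')\rangle\big|\le c\,\big(\|Q-Q'\|^2+1\big).
\end{equation}
\end{prop}

\begin{proof}
The map $a:C\to J$ is a morphism. If it were constant, then every class $m[(\xi)-(\xi')]$ would lie in $\pi^*\mathrm{Pic}^0(E)$. These classes generate $mJ(\bar k)=J(\bar k)$, so this would contradict $g\ge2$. Hence $|a(\xi)|^2$ is a height function on $C$ attached to a divisor of positive degree. A large multiple of this divisor, minus $\pi^*(O)$, is ample, and so has height bounded below. This gives the first inequality.

For the second, let $\Delta\subset C\times C$ and $\Delta_E\subset E\times E$ be the diagonals. Then
\[
(\pi\times\pi)^*\Delta_E=\Delta+\Delta'
\]
with $\Delta'$ effective, and $\Delta_E$ is the pullback of $(O)$ under subtraction. Choose Weil heights $h_\Delta$ and $h_{\Delta'}$ for these two divisors. For any points $\zeta$ above $Q$ and $\zeta'$ above $Q'$, functoriality gives
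\[
h_\Delta(\zeta,\zeta')+h_{\Delta'}(\zeta,\zeta')=\|Q-Q'\|^2+O(1).
\]
Since $Q\ne Q'$, the point $(\zeta,\zeta')$ lies on neither divisor. The height attached to an effective divisor is bounded below away from its support, and therefore
\begin{equation}\label{squeeze}
|h_\Delta(\zeta,\zeta')|\le\|Q-Q'\|^2+O(1).
\end{equation}

Now fix $\xi_0\in C(\bar k)$ and put $j(\zeta)=[(\zeta)-(\xi_0)]$. Mumford's formula (see \cite{mumford} or \cite[\S9.4]{bg}) says that there is a function $\phi:C(\bar k)\to\R$ such that
\begin{equation}\label{mum}
\langle j(\zeta),j(\zeta')\rangle=\phi(\zeta)+\phi(\zeta')-h_\Delta(\zeta,\zeta')+O(1)
\end{equation}
for all $\zeta,\zeta'\in C(\bar k)$. The form of $\phi$ does not matter, because it cancels when we pair differences:
\begin{align*}
\langle j(\xi)-j(\zeta),\,j(\xi')-j(\zeta')\rangle
={}&h_\Delta(\xi,\zeta')+h_\Delta(\zeta,\xi')\\
&-h_\Delta(\xi,\xi')-h_\Delta(\zeta,\zeta')+O(1).
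\end{align*}
When $\zeta$ lies above $Q$ and $\zeta'$ lies above $Q'$, the bound (\ref{squeeze}) applies to all four terms. Finally, $a(\xi)$ is the sum of the $m$ classes $j(\xi)-j(\zeta)$, where $\zeta$ runs over the fibre above $Q$ with multiplicities, and likewise for $a(\xi')$. Thus $|\langle a(\xi),a(\xi')\rangle|\le4m^2\|Q-Q'\|^2+O(1)$.
\end{proof}

For $Y\ge1$, we call a set $\Sigma\subset E(k)$ a \emph{block of scale $Y$} if it lies in one coset of $\Gamma$, has diameter at most $4Y$, and satisfies $\|Q\|\ge Y$ for all $Q\in\Sigma$. Its image in the Euclidean space $E(k)\otimes\R$ lies in an affine subspace of dimension $r$. Hence, for every $t>0$, it can be partitioned into
\begin{equation}\label{partition}
O\big((1+Y/t)^r\big)\quad\text{sets of diameter at most }t.
\end{equation}
We also use the fact that a subset of $E(k)$ of bounded diameter has boundedly many elements, which follows from Northcott's theorem after a translation.

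\begin{prop}\label{poly}
Let $L$ be a finite extension of $k$, and let $\rho\ge\max(1,\rank J(L))$. Every block $\Sigma$ contained in $\pi(C(L))$ satisfies
\[
\#\Sigma\ll\rho^{1+r/4}.
\]
\end{prop}

\begin{proof}
Let $Y$ be the scale of the block, and put $t=Y/(3c\rho^{1/4})$. If $t<1$ then $Y\ll\rho^{1/4}$, and a partition into sets of diameter at most $1$ gives $\#\Sigma\ll\rho^{r/4}$. So assume that $t\ge1$. By (\ref{partition}), it is enough to show that a subset $\{Q_1,\ldots,Q_n\}\subset\Sigma$ of diameter at most $t$ has $n\le2\rho$.

Choose $\xi_i\in C(L)$ above $Q_i$. As $Y\ge3c$, the first inequality in (\ref{two}) gives $|a(\xi_i)|^2\ge Y^2/(2c)$. The second inequality then shows that the unit vectors $u_i=a(\xi_i)/|a(\xi_i)|$ in $J(L)\otimes\R$ satisfy
\[
|\langle u_i,u_{i'}\rangle|\le\frac{2ct^2}{Y^2/(2c)}=\frac{4}{9\sqrt\rho}\le\frac1{\sqrt{2\rho}}\qquad(i\ne i').
\]
Their Gram matrix $G$ is real and symmetric, with trace $n$ and rank at most $\rho$. The Cauchy--Schwarz inequality, applied to its non-zero eigenvalues, gives
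\[
n^2\le\rho\operatorname{tr}(G^2)\le\rho\Big(n+\frac{n^2}{2\rho}\Big),
\]
so $n\le2\rho$.
\end{proof}

\begin{remark}
The last step is Welch's inequality \cite{welch}. The usual gap principle uses only the lower bound for $h_\Delta$. It shows that the angles between points are not too small, which allows exponentially many points in terms of the rank. Here the map to $E$ supplies the upper bound in (\ref{squeeze}) as well, and this forces the angles to be close to a right angle.
\end{remark}

To bound the rank, it is convenient to assume that
\begin{equation}\label{rational}
\text{the branch points of $\pi$ and the points of $J[2]$ are defined over $k$.}
\end{equation}
Fix $b\ge1$ such that $\|B-B'\|\le b$ for all branch points $B,B'$.

\begin{prop}\label{gap}
Assume (\ref{rational}). Let $\xi,\xi'\in C(\bar k)$ lie above points $Q,Q'\in E(k)$ with $\|Q-Q'\|>b$, and suppose that $k(\xi)=k(\xi')=L$. Then
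\[
\rank J(L)\ll\|Q-Q'\|^2 .
\]
\end{prop}

\begin{proof}
Fix a Weierstrass equation for $E$. Choose a finite set $S$ of places of $k$, containing the archimedean places and those above $2$, with the following two properties. First, the equation defines an elliptic curve $\mathcal E$ over the ring of $S$-integers. Second, $\pi$ extends to a finite morphism from a smooth projective model of $C$ to $\mathcal E$, which is \'etale away from the sections defined by the branch points. In particular $J$ has good reduction outside $S$.

Let $\pp\notin S$ be a prime that ramifies in $L$. If $Q$ were not congruent to a branch point modulo $\pp$, then the fibre above $Q$ would be finite and \'etale over the local ring at $\pp$, and $k(\xi)$ would be unramified there. The same applies to $Q'$. So there are branch points $B,B'$ such that
\[
R=Q-Q'-B+B'
\]
reduces to $O$ modulo $\pp$, which means that $v_\pp(x(R))<0$. There are only $O(1)$ possible points $R$, and each has $0<\|R\|\le2\|Q-Q'\|$ by the choice of $b$. For each of them,
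\[
\sum_{v_\pp(x(R))<0}\log\Nm\pp\le[k:\Q]\,h(x(R))\ll\|Q-Q'\|^2 .
\]
Since $[L:k]\le m$, the exponent of every prime in the relative discriminant of $L/k$ is bounded. It follows that
\begin{equation}\label{disc}
\log|\mathrm{disc}\,L|\ll\|Q-Q'\|^2 .
\end{equation}

By Minkowski's bound, every ideal class of $L$ contains an integral ideal of norm at most $|\mathrm{disc}\,L|^{1/2}$. The degree of $L$ is bounded, so its class number $h_L$ satisfies $\log h_L\ll1+\log|\mathrm{disc}\,L|$. Let $S_L$ be the set of places of $L$ above $S$, and let $L(S,2)$ be the group of classes in $L^*/L^{*2}$ with even valuation outside $S_L$. The standard $2$-descent embeds $J(L)/2J(L)$ in $L(S,2)^{2g}$, and so
\[
\rank J(L)\le2g\dim_{\mathbb F_2}L(S,2)\le2g\,(\#S_L+\log_2h_L).
\]
As $\#S_L\le m\,\#S$, the result follows from (\ref{disc}).
\end{proof}

\begin{theorem}\label{cover}
Let $\pi:C\to E$ be a ramified cover over a number field $k$, let $\Gamma\subset E(k)$ have rank $r\ge1$, and let $D\ge1$. For every extension $K/k$ of degree at most $D$, every $Q_0\in E(k)$ and every $X\ge1$,
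\begin{equation}\label{bound}
\#\big\{P\in\Gamma:\ \|P\|\le X,\ Q_0+P\in\pi(C(K))\big\}\ll X^{\theta},\qquad
\theta=\frac{r(r+4)}{3r+4}.
\end{equation}
The implied constant depends only on $k$, $\pi$, $\Gamma$ and $D$.
\end{theorem}

\begin{proof}
We may replace $k$ by a fixed finite extension, and $K$ by its compositum with that extension. Thus we may assume (\ref{rational}). For each point $Q=Q_0+P$ to be counted, choose $\xi\in C(K)$ above it. There are at most $2^D$ fields between $k$ and $K$, so it suffices to count the points for which $k(\xi)$ is a given field $L$.

We claim that a block $\Sigma$ of scale $Y$ made up of such points has $O(Y^\theta)$ elements. This is clear if its diameter is at most $b$. Otherwise, let $\delta$ be the least value of $\|Q-Q'\|$, for $Q,Q'\in\Sigma$, that exceeds $b$. Then $1\le\delta\le4Y$. A subset of $\Sigma$ of diameter at most $\delta/2$ has diameter at most $b$, so (\ref{partition}) gives
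\begin{equation}\label{sparse}
\#\Sigma\ll(Y/\delta)^r .
\end{equation}
On the other hand, $\rank J(L)\ll\delta^2$ by Proposition \ref{gap}, and so Proposition \ref{poly} gives
\begin{equation}\label{dense}
\#\Sigma\ll\delta^{(r+4)/2}.
\end{equation}
The claim follows from (\ref{sparse}) if $\delta\ge Y^{2r/(3r+4)}$, and from (\ref{dense}) otherwise.

It remains to divide the points into blocks. Those with $\|Q\|\ge X$ form a block of scale $X$, since they lie within distance $X$ of $Q_0$. For each integer $i\geq 0$ with $2^i<X$, those with $2^i\le\|Q\|<2^{i+1}$ form a block of scale $2^i$. Only $O(1)$ points of $E(k)$ have $\|Q\|<1$. Summing the geometric series proves (\ref{bound}).
\end{proof}

The trivial bound in (\ref{bound}) is $X^r$, and the saving in the exponent is
\begin{equation}\label{saving}
r-\theta=\frac{2r^2}{3r+4}.
\end{equation}
In rank one we have $\theta=5/7$. This gives an elliptic counterpart of the results of Dvornicich and Zannier \cite{dz} on the fields generated by the fibres of a cover of the line.

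\begin{cor}\label{fields}
Let $P,Q\in E(k)$, with $P$ of infinite order, and for each $n\in\Z$ choose $\xi_n\in C(\bar k)$ above $Q+nP$. Then there are $\gg N^{2/7}$ distinct fields among the $k(\xi_n)$ with $M<n\le M+N$, uniformly in $M$ and $Q$.
\end{cor}

\begin{proof}
Apply Theorem \ref{cover} with $\Gamma=\Z P$, $Q_0=Q+MP$, $X=\max(1,N\|P\|)$ and $D=m$. Each field occurs $O(N^{5/7})$ times.
\end{proof}

The denominator is not a rational function on the curve, so a descent is needed before the theorem can be applied to (\ref{main}). Fix a Weierstrass equation for $E/k$, and a finite set $S$ of places, including the archimedean ones, outside which the equation is integral with unit discriminant. For $\pp\notin S$ and $R\in E(k)\setminus\{O\}$, define the integer
\[
\nu_\pp(R)=\max\big(0,-\tfrac12v_\pp(x(R))\big).
\]
Over $\Q$ this is $v_p(d(R))$. We call two points \emph{$\ell$-equivalent} if their values of $\nu_\pp$ are congruent modulo $\ell$ for every $\pp\notin S$. The following is a variant of the descent in \cite{ers}.

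\begin{prop}\label{classes}
There are a finite extension $k'/k$, a ramified cover $\pi:C\to E$ over $k'$, and an integer $D$, such that each $\ell$-equivalence class is contained in $\pi(C(K))$ for some extension $K/k'$ of degree at most $D$. Consequently each class is finite, and contains $O(X^\theta)$ points $Q_0+P$ with $P\in\Gamma$ and $\|P\|\le X$. The implied constant depends only on $k$, the equation of $E$, $S$, $\ell$ and $\Gamma$.
\end{prop}

\begin{proof}
Enlarging $S$ only makes the classes larger, so we may assume that it contains the primes above $\ell$. Let $k'$ be generated by all points $T$ with $\ell T\in E(k)$. This is a finite extension by the Mordell--Weil theorem. The division polynomial $\psi_\ell$ has divisor $[\ell]^*(O)-\ell^2(O)$, and so has simple zeros at the points of order $\ell$. Let $C$ be the smooth projective model of
\[
w^\ell=\psi_\ell(T),\qquad T\in E,
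\]
and put $\pi(T,w)=\ell T$. Because of the simple zeros, $C$ is geometrically connected and $\pi$ is ramified.

Let $\PP$ be a prime of $k'$ not above $S$. The leading coefficient $\ell$ of $\psi_\ell$ is a unit at $\PP$, so the formula for its divisor remains valid on the smooth model of $E$ at $\PP$. Intersecting with the section $T$ gives
\[
v_\PP(\psi_\ell(T))=\nu_\PP(\ell T)-\ell^2\nu_\PP(T)\qquad(T\in E(k'),\ \ell T\ne O).
\]
Now fix a point $R_0=\ell T_0$ in a given class, and let $R=\ell T$ be any point of the same class. Then $\psi_\ell(T)/\psi_\ell(T_0)$ has valuation divisible by $\ell$ at every such $\PP$. The elements of $k'^*$ with this property form a finite group modulo $\ell$th powers. Let $k''$ be the finite extension of $k'$ generated by their $\ell$th roots; it does not depend on the class. The field
\[
K=k''\big(\psi_\ell(T_0)^{1/\ell}\big)
\]
contains an $\ell$th root of $\psi_\ell(T)$, so $R\in\pi(C(K))$. We may therefore take $D=\ell\,[k'':k']$. The finiteness of the class follows from Faltings' theorem, and the bound follows from Theorem \ref{cover} over $k'$.
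\end{proof}

\begin{theorem}\label{products}
Let $E_1,\ldots,E_s$ be elliptic curves over $\Q$, and let $\ell$ be a prime. For any points $P_i\in E_i(\Q)$ of infinite order,
\begin{equation}\label{power}
\cN(M,N)\ll N^{s-2/7},
\end{equation}
uniformly in $M$ and in the points $Q_i\in E_i(\Q)$. Furthermore, let $r_i\geq 1$ be the rank of $E_i(\Q)$, and put $r=\max r_i$. For $H\ge1$, the number of tuples $(R_1,\ldots,R_s)$ with all $\hat h(R_i)\le H$ that satisfy (\ref{main}) for some exponents is
\begin{equation}\label{allpoints}
O\big(H^{(r_1+\cdots+r_s)/2-r^2/(3r+4)}\big).
\end{equation}
\end{theorem}

\begin{proof}
Fix the exponents and the points $R_2,\ldots,R_s$. As $e_1$ is prime to $\ell$, equation (\ref{main}) determines every valuation of $d(R_1)$ modulo $\ell$. So $R_1$ is confined to one $\ell$-equivalence class. Proposition \ref{classes}, with $\Gamma=\Z P_1$ and $Q_0=Q_1+MP_1$, leaves $O(N^{5/7})$ values of $n_1$, uniformly in the choices made. This proves (\ref{power}).

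For (\ref{allpoints}), number the curves so that $r_1=r$, and take $\Gamma=E_1(\Q)$, $Q_0=O$ and $X=H^{1/2}$. There are $O(H^{r_i/2})$ choices for each $R_i$ with $i\ge2$, and then $O(H^{\theta/2})$ choices for $R_1$. Now use (\ref{saving}).
\end{proof}

\begin{cor}\label{xcoord}
Let $E_i$ have the equation $y^2=x^3+A_ix+B_i$. Replace each $d(R_i)$ in (\ref{main}) by $x(R_i)$, and allow $z\in\Q$. Then (\ref{power}) still holds, unless $\ell=2$ and $B_1=\cdots=B_s=0$. In that exceptional case, if every $Q_i$ equals $O$, there are at least $\lfloor N/2\rfloor^s$ solutions.
\end{cor}

\begin{proof}
Only $O(N^{s-1})$ tuples have some $x(R_i)=0$, and we discard them. Outside the exceptional case we may assume that $\ell$ is odd or $B_1\ne0$. The function $x$ on $E_1$ has a double pole, and has simple zeros if $B_1\ne0$. Hence $w^\ell=x$ defines a ramified cover of $E_1$. Once the exponents and $R_2,\ldots,R_s$ are fixed, $x(R_1)$ lies in a fixed coset $\gamma\,\Q^{*\ell}$, so $R_1$ lifts to this cover over $\Q(\gamma^{1/\ell})$. Theorem \ref{cover} leaves $O(N^{5/7})$ values of $n_1$.

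On a curve $y^2=x^3+Ax$ we have $x(2R)=\big((x(R)^2-A)/(2y(R))\big)^2$. So in the exceptional case every tuple of even indices is a solution.
\end{proof}

For a single elliptic divisibility sequence there is a much stronger bound. Its proof detects a prime index $q$ by means of a prime that divides $d(qP)$ to a power not divisible by $\ell$. This device comes from \cite{hls}; see also \cite{kym,bhakta}.

\begin{theorem}\label{single}
Suppose that all the curves $E_i$ have the same equation, that all the $P_i$ equal one point $P$, and that every $Q_i$ equals $O$. Then, for every $\varepsilon>0$,
\[
\cN(0,N)\ll N^{s/2+\varepsilon},
\]
with a constant depending on the equation, $P$, $\ell$, $s$ and $\varepsilon$. If $s$ is even then $\cN(0,N)\ge N^{s/2}$.
\end{theorem}

\begin{proof}
For the lower bound, take the indices equal in pairs, with exponents $1$ and $\ell-1$.

For the upper bound, let the primes in $S$ be those dividing $2d(P)$ or the discriminant of the equation. For $p\notin S$, let $o_p>1$ be the order of $P$ modulo $p$. The theory of the formal group \cite[Chapters IV and VII]{silverman} gives
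\begin{equation}\label{val}
v_p(d(nP))=\begin{cases}v_p(d(o_pP))+v_p(n/o_p)&\text{if }o_p\mid n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By Proposition \ref{classes}, only finitely many points have $\nu_p\equiv0\pmod\ell$ for all $p\notin S$. So there is $q_0$ such that, for each prime $q>q_0$, we can choose a prime $f(q)\notin S$ whose exponent in $d(qP)$ is not divisible by $\ell$. The order of $P$ modulo $f(q)$ is $q$, and hence the map $f$ is injective.

Let $(n_1,\ldots,n_s)$ be a solution, and put $n=n_1\cdots n_s$, so that $n\le Z=N^s$. Write $n=uw$, where $w$ is the product of the primes $q>q_0$ that divide $n$ exactly once. Such a prime $q$ divides just one index $n_i$. With $p=f(q)$, formula (\ref{val}) shows that the exponent of $p$ on the left of (\ref{main}) is
\[
e_i\big(v_p(d(qP))+v_p(n_i/q)\big).
\]
This is a multiple of $\ell$, so $v_p(n_i/q)>0$. We have shown that
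\begin{equation}\label{closed}
f(q)\mid n\quad\text{and}\quad f(q)\ne q\qquad\text{for every prime }q\mid w .
\end{equation}

We now count the integers $n\le Z$ that satisfy (\ref{closed}). Draw an arrow from $q$ to $f(q)$ for each prime $q\mid w$. Since $f$ is injective, the primes of $w$ fall into cycles of length at least two, and chains whose last arrow points to a prime of $u$. At most one chain leads to each prime of $u$, and it is determined by that prime and its own length. Each cycle is determined by its least prime. Let $t$ be the product of the least primes of the cycles, so that $t^2\le w\le Z/u$. Then $n$ is determined by $u$, $t$ and the lengths of the chains.

Let $\omega$ be the largest number of distinct prime factors of an integer up to $Z$; thus $\omega=o(\log Z)$. The lengths, one for each prime of $u$, form a list of at most $\omega$ non-negative integers with sum at most $\omega$. For given $u$ there are at most $\binom{2\omega}{\omega}\le4^\omega$ such lists. Every prime greater than $q_0$ that divides $u$ does so at least twice, so $u=u_1u_2^2u_3^3$ with $u_1$ dividing $\prod_{q\le q_0}q$. The number of possible $n$ is therefore at most
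\[
4^\omega\sum_{u}\Big(\frac Zu\Big)^{1/2}
\ll4^\omega Z^{1/2}\sum_{u_2\le Z}\frac1{u_2}\sum_{u_3\ge1}\frac1{u_3^{3/2}}
=Z^{1/2+o(1)}.
\]
By the divisor bound, each $n$ has $Z^{o(1)}$ factorizations into $s$ indices, and the result follows.
\end{proof}

\section{Example: Somos sequences}

Shifted progressions on elliptic curves arise from the Somos 4 and Somos 5 recurrences
\begin{align*}
\tau_{n+2}\tau_{n-2}&=\alpha\,\tau_{n+1}\tau_{n-1}+\beta\,\tau_n^2,\\
\tau_{n+3}\tau_{n-2}&=\alpha\,\tau_{n+2}\tau_{n-1}+\beta\,\tau_{n+1}\tau_n .
\end{align*}
Take $\alpha,\beta\in\Q$ and a solution with $\tau_n\in\Q^*$ for all $n\in\Z$. Apart from degenerate cases, Hone's sigma function solutions \cite{hone4,hone5} provide an elliptic curve $E$ and points $P,Q$, defined over a number field $k$, such that
\begin{equation}\label{ratio}
\frac{\tau_{n+j}\tau_{n-j}}{\tau_n^2}=x(jP)-x(Q+nP)\qquad(n\in\Z),
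\end{equation}
where $j=1$ for Somos 4 and $j=2$ for Somos 5. We call the sequence \emph{non-degenerate} if (\ref{ratio}) holds with $P$ of infinite order.

\begin{cor}\label{somos}
For a non-degenerate Somos 4 or Somos 5 sequence and a prime $\ell$,
\[
\#\{n:\ M<n\le M+N,\ \tau_n\in\gamma\,\Q^{*\ell}\}\ll N^{5/7},
\]
uniformly in $M\in\Z$ and $\gamma\in\Q^*$.
\end{cor}

\begin{proof}
The left side of (\ref{ratio}) is always finite, so none of the points $Q+nP$ equals $O$. For $\pp\notin S$, the quasi-parallelogram law for local heights \cite[Chapter VI]{silverman2} reads
\[
v_\pp\big(x(R')-x(R)\big)=\nu_\pp(R+R')+\nu_\pp(R-R')-2\nu_\pp(R)-2\nu_\pp(R').
\]
Enlarge $S$ so that, for $\pp\notin S$, we have $\nu_\pp(jP)=0$ and $v_\pp(\tau_n)=\nu_\pp(Q+nP)=0$ for $0\le n<2j$. Put $\lambda_n=v_\pp(\tau_n)-\nu_\pp(Q+nP)$. Taking $R=Q+nP$ and $R'=jP$ above, and comparing with (\ref{ratio}), we find that $\lambda_{n+j}-2\lambda_n+\lambda_{n-j}=0$. Hence $\lambda_n=0$ for all $n$. The points $Q+nP$ with $\tau_n\in\gamma\,\Q^{*\ell}$ are therefore $\ell$-equivalent, and Proposition \ref{classes} applies.
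\end{proof}

As a concrete case, take the Somos 5 sequence with $\alpha=\beta=1$ that begins, from $n=0$, with
\[
1,1,1,1,1,2,3,5,11,37,83,274,1217,\ldots
\]
After a change of coordinates, the data found in \cite{hone5} become
\[
E:\ y^2+xy=x(x-1)(x+2),\qquad P=(2,2),\qquad Q=(-2,2).
\]
Here $x(2P)=1$, and $Q+2P=(0,0)$ has order two. Formula (\ref{ratio}) gives $x(Q+6P)=1-11/9=-2/9$. A rational torsion point on an integral model is integral at every odd prime, so $Q+6P$ has infinite order, and therefore so does $P$. By Corollary \ref{somos}, any $N$ consecutive terms of this sequence generate $\gg N^{2/7}$ distinct fields $\Q(\sqrt{\tau_n})$, and only $O(N^{12/7})$ pairs of these terms have a square product.

\section{Conclusions}

We have obtained unconditional power savings for equation (\ref{main}), for every prime $\ell$, for arbitrary curves and shifts, and in every positive rank. The bound in Theorem \ref{cover} uses only the functorial properties of heights and a $2$-descent. Faltings' theorem is needed only for the finiteness statement in Proposition \ref{classes}, and through it for Theorem \ref{single}.

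We do not expect the exponent $5/7$ to be sharp. For a block of scale $N$ in rank one, the worst case in the proof occurs when the solutions are about $N^{2/7}$ apart and the Jacobian has rank about $N^{4/7}$ over their common field. Any bound of the form $\rank J(L)\ll(1+\log|\mathrm{disc}\,L|)^\kappa$ with $\kappa<1$, for fields $L$ of bounded degree, would lower the exponent. Moreover, the saving in (\ref{power}) does not grow with $s$, whereas the saving in Theorem \ref{single} does. We have not determined whether the bound $N^{s/2+\varepsilon}$ remains true for shifted sequences or for distinct curves.

\end{document}
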